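# Leaves, Cancellation, and the Enumeration of $k$-trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Gainer's formula for the two-sort cycle index of the species of $k$-trees is proved by a single inclusion–exclusion over vertices of degree $k$. Every $k$-tree cancels except the complete graphs $K_k$ and $K_{k+1}$, whose contributions make up the formula.

## Preface

Tree-like graphs are traditionally counted in two stages: rooted structures are decomposed recursively, and the root is then removed by a dissymmetry theorem. For $k$-trees the root has symmetries of its own. The earlier proofs therefore also impose an orientation or a coloring, encode the result as an ordinary tree, and pass to a quotient to forget what was imposed.

We will bypass all of these steps. We take the recursive equations in Gainer's theorem as the *definition* of a weight. They say precisely that attaching leaves, with a minus sign for each cycle of leaves, turns this weight into the usual cycle-index monomial. Summing in the other order gives the theorem. The only enumerative tools are the exponential formula and the identity $(1-1)^c=0$ for $c\ge1$.

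Section 1 gives the history and definitions. Section 2 establishes the cancellation, and Section 3 applies it to obtain the cycle index (Theorem 3.4). Sections 4 and 5 treat unlabeled $k$-trees and small $k$. An appendix translates the result into Gainer's notation.

## 1. Introduction

### 1.1. $k$-trees

Fix an integer $k\ge1$. We regard cliques as sets of vertices.

**Definition 1.1.** The *$k$-trees* are the graphs that can be built from $K_k$ by repeatedly (possibly zero times) joining a new vertex to all the vertices of a $k$-clique. Following [3], we call the $k$-cliques of a $k$-tree its *fronts* and the $(k+1)$-cliques its *hedra*.

Each step creates one hedron, so a $k$-tree with $n$ vertices has $n-k$ hedra.

The standard formula for unlabeled trees is due to Otter [9]. Unlabeled $2$-trees were counted by Harary and Palmer [7] and, using species, by Fowler, Gessel, Labelle, and Leroux [2]. The general case was solved in Gainer's thesis [3] (see also [4]), by way of coherent orientations and $\Gamma$-species. Its culminating theorem [3, §3.5.2] is the one we prove. We do not discuss the thesis's separate chapter on bipartite blocks.

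The simplest earlier proof known to us is that of Gainer-Dewar and Gessel [5], which is stated for the ordinary generating function. It colors the vertices, encodes colored $k$-trees as coding trees, and proves a dissymmetry theorem using their centers. It then decomposes the rooted coding trees, with the help of Burnside's lemma and a lemma on invariant multisets. We borrow from [5] the form of the equations, but use none of these steps.

Inclusion–exclusion over leaves is a classical way to count labeled trees; see [8]. Robinson [10] combined inclusion–exclusion with cycle index sums to count unlabeled acyclic digraphs. Closest to our argument is the enumeration of graphs without endpoints by Gessel and Li [6], who attach negative leaves through the substitution $X\mathcal E(-X)$. They also record the corresponding identity for ordinary trees, which they deduce from the dissymmetry theorem. Cycle indices that keep track of cycles of cliques appear in work of Castellví and Requilé [1] on chordal graphs. Our contribution is to show that, with a suitable weight on cycles of fronts, leaf cancellation alone proves the theorem for every $k$.

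### 1.2. The cycle index

A structure of the two-sort species $\mathfrak a_k$ is a $k$-tree with labeled hedra and labeled fronts, taken up to label-preserving isomorphism. The cycle index of this species is

$$Z_{\mathfrak a_k}=\sum_{a,b\ge0}\frac1{a!\,b!}\sum_{(\alpha,\beta)\in\mathfrak S_a\times\mathfrak S_b}\operatorname{fix}(\alpha,\beta)\,p_\alpha q_\beta .$$

Here $\operatorname{fix}(\alpha,\beta)$ counts the structures with hedron labels $[a]$ and front labels $[b]$ that are fixed by $(\alpha,\beta)$. The monomial $p_\alpha$ has a factor $p_i$ for each $i$-cycle of $\alpha$, and similarly for $q_\beta$. We give $p_i$ degree $i$ and $q_i$ degree $0$, and interpret infinite sums degree by degree.

It will be more convenient to label vertices.

**Definition 1.2.** A *symmetry* on a finite set $V$ is a pair $(T,g)$, where $T$ is a $k$-tree with vertex set $V$ and $g\in\operatorname{Aut}T$. Its *monomial* $w(T,g)$ has a factor $p_m$ for each $m$-cycle of $g$ on hedra and a factor $q_m$ for each $m$-cycle of $g$ on fronts.

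Then

$$Z_{\mathfrak a_k}=\sum_{n\ge k}\frac1{n!}\sum_{(T,g)\text{ on }[n]}w(T,g).\tag{1}$$

Indeed, the isomorphism class of $T$ contributes to each side the average of $w(T,g)$ over $\operatorname{Aut}T$. On the right, this is because $T$ has $n!/|\operatorname{Aut}T|$ copies on $[n]$. On the left, let $G$ be the group induced by $\operatorname{Aut}T$ on hedra and fronts. There are $a!\,b!/|G|$ labelings of $T$, each with a copy of $G$ as stabilizer, and averaging over $G$ is the same as averaging over $\operatorname{Aut}T$.

## 2. Leaf cancellation for $k$-trees

**Definition 2.1.** A *leaf* of a $k$-tree $T$ is a vertex of degree $k$. A set $S$ of vertices is *removable* if $T-S$ is a $k$-tree and the neighborhood $N(v)$ of each $v\in S$ is a front of $T-S$.

We first prove the standard facts about leaves.

**Lemma 2.2.** *Let $T$ be a $k$-tree with $n\ge k+1$ vertices.*

*(a) If $v$ is a leaf, then $\{v\}$ is removable.*

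*(b) If $n\ge k+2$, then no two leaves are adjacent.*

*(c) Every clique other than the whole vertex set misses some leaf.*

*Proof.* For $n=k+1$ the graph is complete and the claims are clear. Let $n\ge k+2$, and let $T$ arise from a $k$-tree $T'$ by joining $u$ to a front $F$. In a $k$-tree with more than $k$ vertices, every vertex lies in a hedron and so has degree at least $k$. Hence the leaves of $T$ are $u$ and the leaves of $T'$ outside $F$.

Claim (a) is clear for $u$. For any other leaf $v$, induction shows that $T'-v$ is a $k$-tree having $N(v)$ as a front. It contains $F$, and joining $u$ to $F$ gives $T-v$.

For (b), a leaf adjacent to a leaf $v$ would have degree $k-1$ in the $k$-tree $T-v$, which has more than $k$ vertices.

For (c), induction gives a leaf $v$ of $T'$ outside $F$. Then $u$ and $v$ are nonadjacent leaves of $T$, and no clique contains both. ∎

For a $g$-invariant set $S$ of vertices, let $c(g,S)$ be the number of cycles of $g$ on $S$.

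**Lemma 2.3.** *Let $(T,g)$ be a symmetry with $n$ vertices, of which $g$ fixes $f(g)$. Summing over the $g$-invariant removable sets $S$, we have*

$$\sum_S(-1)^{c(g,S)}=\begin{cases}1&\text{if }n=k,\\ 1-f(g)&\text{if }n=k+1,\\ 0&\text{if }n\ge k+2.\end{cases}$$

*Proof.* For $n=k$ only the empty set is removable. For $n=k+1$ the removable sets are the empty set and the singletons.

Let $n\ge k+2$. A removable set consists of leaves. Conversely, any set of leaves is removable: by Lemma 2.2(b), deleting some of its members does not change the neighborhoods of the others, so by Lemma 2.2(a) we may delete them one at a time. Thus $S$ ranges over all unions of the $c$ cycles of $g$ on the leaves. By Lemma 2.2(c) we have $c\ge1$, and the sum is $(1-1)^c=0$. ∎

## 3. Weights and cycle indices

### 3.1. A weight on symmetries

Let $\psi_m$ be the substitution $p_i\mapsto p_{mi}$, $q_i\mapsto q_{mi}$, so that $\psi_m\psi_j=\psi_{mj}$. If a permutation has cycle type $\lambda$, let $\lambda^i$ be the cycle type of its $i$th power. Write $\lambda+1$ and $\lambda-1$ for $\lambda$ with a part $1$ added or removed. Products over $i\in\lambda$ run over the parts of $\lambda$ with multiplicity.

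**Definition 3.1.** For partitions $\mu\vdash k$ and $\lambda\vdash k+1$, define series $C_\mu$, $D_\mu$, and $B_\lambda$ by

$$C_\mu=q_1\exp\Big(\sum_{j\ge1}\frac1j\,\psi_jD_{\mu^j}\Big),\qquad D_\mu=p_1\prod_{i\in\mu}\psi_iC_{\mu^i},\tag{2}$$

$$B_\lambda=p_1\prod_{i\in\lambda}\psi_iC_{\lambda^i-1}.\tag{3}$$

A permutation used as a subscript stands for its cycle type.

Because of the factor $p_1$, system (2) determines the terms of each degree in the $C_\mu$ from those of lower degree, so it has exactly one solution. Formula (3) makes sense because $\lambda^i$ has a part $1$ whenever $i\in\lambda$. We will not need any combinatorial interpretation of these series.

**Definition 3.2.** Let $(T,g)$ be a symmetry. The *type* of an $m$-cycle of fronts is the cycle type $\mu\vdash k$ of $g^m$ on the vertices of any front in the cycle. (These actions are conjugate under powers of $g$.) The *weight* $W(T,g)$ has a factor $p_m$ for each $m$-cycle of hedra and a factor $\psi_mC_\mu$ for each $m$-cycle of fronts of type $\mu$.

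For the two complete $k$-trees we have

$$W(K_k,\sigma)=C_\sigma,\qquad W(K_{k+1},\sigma)=B_\sigma.\tag{4}$$

The first equality is immediate. For the second, the fronts of $K_{k+1}$ are the complements of its vertices. So if $\sigma$ has type $\lambda$, each $i$-cycle of vertices gives an $i$-cycle of fronts of type $\lambda^i-1$.

### 3.2. Attaching leaves

An *extension* of a symmetry $(T,g)$ by a set $S$ of new vertices is a symmetry $(U,h)$ such that $S$ is removable in $U$, $U-S=T$, and $h$ restricts to $g$. To give an extension is to give a permutation $h$ of $S$ and a front $N(v)$ of $T$ for each $v\in S$, subject only to

$$N(hv)=gN(v).$$

In particular, the cycles of $h$ on $S$ are attached independently of one another.

We may therefore use the exponential formula [11, Corollary 5.1.6]. Suppose that a structure consists of a set partition with a component on each block, that weights multiply, and that the components on an $\ell$-set have total weight $u_\ell$. The formula says that the exponential generating function of all structures is $\exp\big(\sum_{\ell\ge1}u_\ell/\ell!\big)$.

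**Lemma 3.3.** *For every symmetry $(T,g)$,*

$$w(T,g)=\sum_{r\ge0}\frac1{r!}\sum_{(U,h)}(-1)^{c(h,S)}\,W(U,h),\tag{5}$$

*where the inner sum is over the extensions of $(T,g)$ by a fixed $r$-set $S$.*

*Proof.* Consider the cycle of $h$ through a vertex $v\in S$. Let $F=N(v)$ lie in a cycle $O$ of fronts of $T$, of length $m$ and type $\mu$. The length of the cycle of $v$ is then a multiple $mj$ of $m$, and $h^{mj}$ acts on $F$ with cycle type $\mu^j$.

We compute the factor that this cycle contributes to $W(U,h)$. Every new hedron or front contains exactly one vertex of $S$. Those containing $v$ are the hedron $H=F\cup\{v\}$ and the fronts $H\setminus\{u\}$ for $u\in F$. The hedron lies in a cycle of length $mj$.

A power of $h$ carries $H\setminus\{u\}$ to $H\setminus\{u'\}$ exactly when it fixes $v$ (and so is a power of $h^{mj}$) and carries $u$ to $u'$. Thus each $i$-cycle of $h^{mj}$ on $F$ gives one cycle of new fronts, of length $mji$. For $u$ in this $i$-cycle, $h^{mji}$ fixes both $u$ and $v$, so it has the same cycle type $\mu^{ji}$ on $H\setminus\{u\}$ as on $F$. The factor is therefore

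$$p_{mj}\prod_{i\in\mu^j}\psi_{mji}C_{\mu^{ji}}=\psi_{mj}D_{\mu^j}.$$

On a given set of $mj$ new vertices there are $(mj-1)!\,m=(mj)!/j$ ways to form a cycle attached along $O$: we choose a cyclic permutation, and then the neighborhood in $O$ of one specified vertex. By the exponential formula, the right side of (5) is

$$W(T,g)\prod_O\exp\Big(-\sum_{j\ge1}\frac1j\,\psi_{mj}D_{\mu^j}\Big),$$

where $O$ runs over the cycles of fronts of $T$, and $m$ and $\mu$ are its length and type. By (2), the exponential belonging to $O$ turns the corresponding factor $\psi_mC_\mu$ of $W(T,g)$ into $\psi_mq_1=q_m$. The result is $w(T,g)$. ∎

### 3.3. $k$-trees: $\mathfrak a_k$

It remains to exchange two sums.

**Theorem 3.4 (Cycle index of $k$-trees; Gainer [3]).** *For every $k\ge1$, with $B$ and $C$ as in Definition 3.1,*

$$Z_{\mathfrak a_k}=\frac1{(k+1)!}\sum_{\sigma\in\mathfrak S_{k+1}}B_\sigma+\frac1{k!}\sum_{\sigma\in\mathfrak S_k}C_\sigma-\frac1{k!}\sum_{\sigma\in\mathfrak S_k}B_{\sigma+1}.\tag{6}$$

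*Proof.* Substitute (5) into (1). A symmetry together with an extension is the same thing as a symmetry $(U,h)$ together with an $h$-invariant removable set $S$. If $U$ has $s=n+r$ vertices, there are $\binom sr$ ways to place $S$ in $[s]$, and $\frac1{n!\,r!}=\frac1{s!}\binom sr$. Hence

$$Z_{\mathfrak a_k}=\sum_{s\ge k}\frac1{s!}\sum_{(U,h)\text{ on }[s]}W(U,h)\sum_S(-1)^{c(h,S)}.$$

The rearrangement is finite in each degree, because $W(U,h)$ has no terms of degree less than $s-k$. By Lemma 2.3, only $s=k$ and $s=k+1$ survive, and (4) gives

$$Z_{\mathfrak a_k}=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}C_\sigma+\frac1{(k+1)!}\sum_{\sigma\in\mathfrak S_{k+1}}\big(1-f(\sigma)\big)B_\sigma.\tag{7}$$

Each of the $k+1$ possible fixed points contributes $\sum_{\sigma\in\mathfrak S_k}B_{\sigma+1}$ to $\sum_{\sigma\in\mathfrak S_{k+1}} f(\sigma)B_\sigma$, so (7) is (6). ∎

### 3.4. Rooted $k$-trees

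Although rooted structures played no part in the proof, the same cancellation shows what the individual series count.

**Proposition 3.5.** *Let $\sigma$ be a permutation of a set $R$ of size $k$ or $k+1$. Then*

$$\sum_{n\ge0}\frac1{n!}\sum_{(T,g)}w(T,g)=\begin{cases}C_\sigma&\text{if }|R|=k,\\ B_\sigma&\text{if }|R|=k+1,\end{cases}$$

*where $(T,g)$ runs over the symmetries on $R\sqcup[n]$ in which $R$ is a clique and $g|_R=\sigma$.*

*Proof.* Substitute (5) and rearrange as before. The set $S$ must now avoid $R$. Suppose that $U$ has a vertex outside $R$. The leaves outside $R$ then form an $h$-invariant set, which is nonempty by Lemma 2.2(c). All its subsets are removable, as in Lemma 2.3 (when $U$ has $k+1$ vertices, it is a singleton), so the signs cancel. Only the complete graph on $R$ survives, and (4) gives its weight. ∎

Now average over $\sigma$ and apply the argument for (1) to rooted $k$-trees. The three averages in (6) are seen to be the cycle indices of $k$-trees rooted at a hedron, at a front, and at a hedron with one of its fronts, respectively.

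## 4. Unlabeled enumeration

Set $p_i=x^i$ and $q_i=1$, and mark the resulting series with a tilde. Each isomorphism class of $k$-trees with $n$ hedra now contributes $x^n$ to (1), and $\psi_m$ becomes the substitution $x\mapsto x^m$. Let $z_\lambda$ be the order of the centralizer of a permutation of type $\lambda$. Since $B_{\mu+1}=C_\mu D_\mu$ by (2) and (3), we obtain the generating function of [3, §3.6] in the form given in [5].

**Corollary 4.1.** *The generating function for unlabeled $k$-trees by number of hedra is*

$$\tilde{\mathfrak a}_k(x)=\sum_{\lambda\vdash k+1}\frac{\tilde B_\lambda(x)}{z_\lambda}+\sum_{\mu\vdash k}\frac{\tilde C_\mu(x)}{z_\mu}-\sum_{\mu\vdash k}\frac{\tilde C_\mu(x)\tilde D_\mu(x)}{z_\mu},$$

*where*

$$\tilde B_\lambda(x)=x\prod_{i\in\lambda}\tilde C_{\lambda^i-1}(x^i),\qquad \tilde D_\mu(x)=x\prod_{i\in\mu}\tilde C_{\mu^i}(x^i),\qquad \tilde C_\mu(x)=\exp\sum_{j\ge1}\frac{\tilde D_{\mu^j}(x^j)}{j}.$$

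## 5. Small values of $k$

### 5.1. Trees

For $k=1$ there is a single series $C=q_1\exp\sum_{j\ge1}(p_j/j)\,\psi_jC$, and (7) is the cycle-index form of Otter's formula:

$$Z_{\mathfrak a_1}=C-\tfrac12p_1\big(C^2-\psi_2C\big).$$

### 5.2. $2$-trees

For $k=2$ the transpositions in $\mathfrak S_3$ drop out of (7), since each has one fixed point. This leaves

$$\tilde{\mathfrak a}_2(x)=\tfrac12\big(\tilde C_{11}(x)+\tilde C_2(x)\big)-\tfrac x3\big(\tilde C_{11}(x)^3-\tilde C_{11}(x^3)\big).$$

The recursion gives

$$\tilde C_{11}=1+x+3x^2+10x^3+39x^4+160x^5+\cdots,\qquad \tilde C_2=1+x+x^2+2x^3+3x^4+6x^5+\cdots.$$

Hence $\tilde{\mathfrak a}_2=1+x+x^2+2x^3+5x^4+12x^5+\cdots$, in agreement with the tables of [3].

## Appendix. The original form of the equations

In [3, §3.5], formula (6) is written in terms of two families of series indexed by permutations,

$$C'_\sigma=Z^{\mathfrak S_k}_{\mathcal{CT}^Y_k}(\sigma),\qquad B'_\sigma=Z^{\mathfrak S_{k+1}}_{\mathcal{CT}^{XY}_k}(\sigma),$$

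which are specified by the recursion below. Our $p_i$ and $q_i$ are there called $p_i[x]$ and $p_i[y]$. We check that these series are our $C_\sigma$ and $B_\sigma$.

Identify $[k+1]$ with $\mathbb Z/(k+1)$, and $\mathfrak S_k$ with the stabilizer of $k+1$. Let $\rho_i(\sigma)\in\mathfrak S_k$ be the map $a\mapsto\sigma(i+a)-\sigma(i)$. For a cycle $c=(i,\sigma i,\dots,\sigma^{|c|-1}i)$ of $\sigma$, put

$$\rho_c(\sigma)=\rho_{\sigma^{|c|-1}i}(\sigma)\cdots\rho_{\sigma i}(\sigma)\,\rho_i(\sigma).$$

With the $\Gamma$-plethysm written out, the equations of [3] are

$$C'_\sigma=q_1\exp\sum_{j\ge1}\frac1j\,\psi_j\Big(p_1\prod_c\psi_{|c|}C'_{\rho_c(\sigma^j)}\Big),\qquad B'_\sigma=p_1\prod_c\psi_{|c|}C'_{\rho_c(\sigma)}.$$

The first product is over the cycles of $\sigma^j$ on $[k]$, and the second is over the cycles of $\sigma$ on $[k+1]$.

Let $t_i$ be translation by $i$. Then $\rho_i(\sigma)=t_{\sigma i}^{-1}\,\sigma\,t_i$, so the product defining $\rho_c(\sigma)$ telescopes to $t_i^{-1}\sigma^{|c|}t_i$. If $\sigma$ has type $\lambda\vdash k+1$, this permutation has type $\lambda^{|c|}-1$ on $[k]$, which equals $\mu^{|c|}$ when $\lambda=\mu+1$.

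By (2) and (3), our $C_\sigma$ and $B_\sigma$ therefore satisfy the displayed equations. Those equations have only one solution, by induction on degree. Thus $C'_\sigma=C_\sigma$ and $B'_\sigma=B_\sigma$, and Theorem 3.4 is exactly the theorem of [3, §3.5.2].

## Bibliography

1. J. Castellví and C. Requilé, *Enumeration of unlabelled chordal graphs with bounded tree-width*, extended abstract, 2024 (cited from memory).
2. T. Fowler, I. Gessel, G. Labelle, and P. Leroux, *The specification of 2-trees*, Adv. in Appl. Math. **28** (2002), 145–168.
3. A. Gainer, *$\Gamma$-species, quotients, and graph enumeration*, Ph.D. thesis, Brandeis University, 2012, arXiv:1204.1402.
4. A. Gainer-Dewar, *$\Gamma$-species and the enumeration of $k$-trees*, Electron. J. Combin. **19** (2012), no. 4, P45.
5. A. Gainer-Dewar and I. M. Gessel, *Counting unlabeled $k$-trees*, J. Combin. Theory Ser. A **126** (2014), 177–193, arXiv:1309.1429.
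6. I. M. Gessel and J. Li, *Enumeration of point-determining graphs*, J. Combin. Theory Ser. A **118** (2011), 591–612, arXiv:0705.0042.
7. F. Harary and E. M. Palmer, *On acyclic simplicial complexes*, Mathematika **15** (1968), 115–122.
8. J. W. Moon, *Counting labelled trees*, Canadian Mathematical Monographs, no. 1, 1970.
9. R. Otter, *The number of trees*, Ann. of Math. (2) **49** (1948), 583–599.
10. R. W. Robinson, *Counting unlabeled acyclic digraphs*, Combinatorial Mathematics V, Lecture Notes in Math., vol. 622, Springer, 1977, 28–43.
11. R. P. Stanley, *Enumerative combinatorics*, vol. 2, Cambridge University Press, 1999.
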